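\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{\textbf{Self-averaging of a queue via the minimum of a random sequence.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the averaging theorem of Rybko, Shlosman and
Vladimirov for the queue $M(t)/G/1$ with stationary service times: the output
rate is the convolution of the input rate with a stochastic kernel. The kernel
has mass one because an explicit random sequence has exactly one minimum. No
combinatorics and no ergodic theory are needed. We also show that for unbounded
input rates the relation, which always holds for the intensity of the output,
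can fail at an individual moment.
\end{abstract}

\section{Introduction}

According to the Poisson Hypothesis, a node of a large queuing network receives
in the long run a Poisson flow of constant rate.

Rybko and Shlosman \cite{RS1} proved this for a class of mean-field networks.
Their argument rests on a property of a single First-In-First-Out (FIFO)
server. If the customers come in a Poisson flow of rate $\lambda(t)$, then they
leave at the rate
\begin{equation}
b(t)=\left[\lambda\ast q_{\lambda,t}\right](t)
=\int\lambda(t-x)\,q_{\lambda,t}(dx), \label{av}
\end{equation}
where the kernel $q_{\lambda,t}$ lives on the positive semiaxis, is determined
by the past of $\lambda$, and satisfies
\begin{equation}
\int q_{\lambda,t}(dx)=1. \label{mass}
\end{equation}
So the output rate is an average of earlier input rates.

The difficult part is (\ref{mass}), and we know of two proofs of it. The one in
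\cite{RS1} is for independent service times, and goes through an enumeration of
rod placements on the line, see also \cite{RS2}. The one in \cite{RSV} allows
stationary ergodic service times. There the whole configuration is moved by a
measure-preserving nonlinear shift, the exits are shown to move continuously,
and the kernel is expressed through their passages over a given point. The mean
number of passages is then found by applying the ergodic theorem in both
directions of time.

In this paper we prove the theorem of \cite{RSV} by exhibiting a random
variable whose law is the kernel. Let $S_{k}$ be the sum of $k$ service times,
counted backwards from a fixed customer. Let $\tau_{k}$ be an independent
random walk with standard exponential steps. Our identity is
\begin{equation}
q_{\lambda,t}=\text{the law of }S_{K},\qquad
K=\operatorname*{arg\,min}_{k\geq1}
\left(\tau_{k}-\int_{t-S_{k}}^{t}\lambda(x)\,dx\right). \label{main}
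\end{equation}
The kernel is a sum over the place $k$ which the departing customer has in his
busy period. One change of variable shows that the $k$-th term has mass
$\Pr\{K=k\}$. Thus (\ref{mass}) just says that the minimum is attained at
exactly one place.

The ingredients are not new. The decomposition of the output by busy periods
comes from \cite{RS1}, and the formula for the exit moments goes back to
Lindley and Loynes \cite{L}. Our change of time is the one behind the shift of
\cite{RSV}; in the language of that paper, we follow one exit until it reaches
$t$, instead of counting all the exits that pass there. Splitting a random walk
at its extremum is a classical device of Sparre Andersen and Feller
\cite[Sect.~XII.8]{F}. We have not found the representation (\ref{main}) in the
literature.

One point of the statement has to be corrected. In \cite{RSV} the rate $b(t)$
is defined as a pointwise limit, and (\ref{av}) is asserted at every $t$, with
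no bound on $\lambda$. For $\lambda$ unbounded near $-\infty$ this can be
false, as Sect.~\ref{ex} shows. We prove the assertions about the kernel for
all $\lambda$ and $t$, the relation (\ref{av}) for the intensity of the output
for all $\lambda$, and its pointwise form at every $t$ when $\lambda$ is
bounded near $-\infty$.

\section{The main result}

\subsection{Notation}

The arrival moments $\ldots<z_{-1}<0<z_{0}<z_{1}<\ldots$ form a Poisson process
with a continuous positive rate $\lambda$. We put
$\Lambda(t)=\int_{0}^{t}\lambda(x)\,dx$ and assume that
\begin{equation}
\Lambda(-\infty)=-\infty,\qquad\Lambda(+\infty)=+\infty. \label{div}
\end{equation}
The service times $\eta_{i}>0$, $i\in\mathbb{Z}$, form a stationary sequence,
independent of the arrivals. We write $\omega=(z_{i},\eta_{i})_{i\in\mathbb{Z}}$
for the configuration, and
\[
S_{k}=\eta_{-1}+\ldots+\eta_{-k},\qquad k\geq1.
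\]
The \textit{no-overload} condition is that almost surely
\begin{equation}
z_{-k}+S_{k}<0\quad\text{for all large }k. \label{load}
\end{equation}
In \cite{RSV} this is required also of all nonlinear shifts of $\omega$, and
the service times are ergodic. We use neither of these extra assumptions.

\subsection{Change of time}

The map $\Lambda$ turns the arrivals into a Poisson process of rate one. Let
$\xi_{i}$, $i\in\mathbb{Z}$, be independent exponential variables of mean one,
independent of the service times, and put
\[
\tau_{k}=\xi_{-1}+\ldots+\xi_{-k},\qquad k\geq1.
\]
Then the pair of sequences $(\tau_{k}),(\eta_{i})$ has the same law as the pair
$(-\Lambda(z_{-k})),(\eta_{i})$.

Denote by $\omega^{u,j}$ the configuration with service times $\eta_{i}$ and
with arrivals given by
\[
z_{j}=u,\qquad\Lambda(z_{i+1})-\Lambda(z_{i})=\xi_{i}\quad(i\in\mathbb{Z}).
\]
Its arrivals are the Poisson ones with the point $u$ added, so it describes the
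system \textit{given an arrival at }$u$. The number $j$ is only a label,
because the sequence $(\xi_{i},\eta_{i})$ is stationary.

We use the Mecke formula \cite[Theorem 4.1]{LP}: for a Poisson process $\Phi$
of rate $\lambda$ and measurable $F\geq0$,
\[
\E\sum_{u\in\Phi}F(u,\Phi)=\int\lambda(u)\,\E F(u,\Phi\cup\{u\})\,du.
\]
Let $G(\omega,i)\geq0$ be a function of a configuration with a marked customer
$i$, which does not change when all the labels are shifted. Given the arrivals,
the service times counted from the customer $i$ have the same law for all $i$.
Averaging over them first, we get for any fixed $j$
\begin{equation}
\E\sum_{i}G(\omega,i)=\int\lambda(u)\,\E\,G(\omega^{u,j},j)\,du. \label{mecke}
\end{equation}

\subsection{The exit flow}\label{exit}

Under the FIFO discipline the customer $i$ leaves at the moment
\begin{equation}
y_{i}=\sup_{j\leq i}\left(z_{j}+\eta_{j}+\ldots+\eta_{i}\right). \label{y}
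\end{equation}
In particular, $y_{i}=\max(z_{i},y_{i-1})+\eta_{i}$. The exit flow is the set
$E=\{y_{i}\}$.

We will see in Sect.~\ref{rep} that $z_{-k}+S_{k}\rightarrow-\infty$ almost
surely. Hence $E$ is locally finite, and the supremum in (\ref{y}) is attained.
The maximizing index $j$ is almost surely unique, since the differences of the
arrival moments have continuous laws and are independent of the service times.
Comparison with smaller indices shows that the customer $j$ finds the server
idle. Comparison with larger ones shows that each of the customers
$j+1,\ldots,i$ has to wait. So $j$ opens the busy period, or \textit{cluster},
to which $i$ belongs. We call $j$ the \textit{head} of that cluster, and put
$u_{i}=z_{j}$.

\subsection{The Averaging Theorem}

Let $H=H(t,h)$ be the event $E\cap[t,t+h]\neq\varnothing$. As in \cite{RSV},
\begin{equation}
b(t)=\lim_{h\searrow0}\frac{1}{h}\Pr\left(H(t,h)\right). \label{b}
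\end{equation}
The kernels are those of \cite{RS1,RSV}. Let $e(u)$ be the probability that the
server is idle at $u$. Given that a customer arrives at $u$ and finds the
server idle, let $h\,c_{h}(u,x)$ be the probability that the server stays busy
throughout $[u,u+x]$ and that some exit falls in $[u+x,u+x+h]$. Then
\begin{equation}
q_{\lambda,t}(dx)=\lim_{h\searrow0}\,e(t-x)\,c_{h}(t-x,x)\,dx,\qquad x\geq0.
\label{q}
\end{equation}
We take this limit weakly, that is, against bounded continuous functions. The
reason is that the kernel need not have a density: for $\eta_{i}\equiv1$ it
sits on the integers. (In \cite[Sect.~3.1]{RSV} it is also treated as a
measure.) When densities exist, the pointwise limit gives the same kernel, see
Sect.~\ref{rates}.

\begin{theorem}\label{T}
Suppose that the service times are stationary, that $\lambda$ is continuous and
positive, and that (\ref{div}) and (\ref{load}) hold.

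(a) For every $t$ the kernel $q_{\lambda,t}$ exists and is a probability
measure on $(0,\infty)$. It depends on $\lambda$ only through the restriction
of $\lambda$ to $(-\infty,t]$.

(b) The function $\beta(t)=[\lambda\ast q_{\lambda,t}](t)$ is the intensity of
the exit flow: for every Borel set $B$,
\[
\E\,|E\cap B|=\int_{B}\beta(t)\,dt.
\]

(c) If $\lambda$ is bounded on $(-\infty,0]$, then $b(t)$ exists and equals
$\beta(t)$ for every $t$. For general $\lambda$ this holds at every $t$ where
$\frac{1}{h}\int_{t}^{t+h}\beta\rightarrow\beta(t)$ as $h\searrow0$, and so
almost everywhere on any interval with a finite mean number of exits.
\end{theorem}

\section{Proof of the Theorem}

\subsection{The position of the minimum}\label{rep}

Put
\[
W_{k}(t)=\tau_{k}+\Lambda(t-S_{k}),\qquad k\geq1.
\]
This is the sequence in (\ref{main}), up to the constant $\Lambda(t)$. Each
$W_{k}$ is continuous and increasing in $t$. If $\tau_{k}$ is realized as
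$-\Lambda(z_{-k})$, then $W_{k}(t)>0$ means that $z_{-k}+S_{k}<t$. So the first
claim of the next lemma contains the relation $z_{-k}+S_{k}\rightarrow-\infty$
used in Sect.~\ref{exit}.

\begin{lemma}\label{min}
Almost surely, $W_{k}(t)\rightarrow\infty$ as $k\rightarrow\infty$ for all $t$.
Let $K(t)$ be the first index at which $W_{k}(t)$ is minimal. For each fixed
$t$, almost surely, there is no other such index, and $K(s)=K(t)$ for all $s$
close to $t$.
\end{lemma}

\begin{proof}
Let $L(t)=\liminf_{k}W_{k}(t)$. By (\ref{load}), $L(0)\geq0$ almost surely. The
same inequality for the stationary sequence $(\xi_{i},\eta_{i})$ shifted by $m$
places reads $\tau_{m}'+L(-S_{m}')\geq0$, where
$\tau_{m}'=\xi_{0}+\ldots+\xi_{m-1}$ and $S_{m}'=\eta_{0}+\ldots+\eta_{m-1}$.
Write it as
\[
L(-S_{m}')-\tau_{m}\geq-(\tau_{m}+\tau_{m}').
\]
The left side is a function of the service times and of the $\xi_{i}$ with
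$i<-m$. It is therefore independent of the right side, which comes arbitrarily
close to $0$ with positive probability. Hence $L(-S_{m}')\geq\tau_{m}$ almost
surely. Now $\tau_{m}\rightarrow\infty$. Also $S_{m}'\rightarrow\infty$,
because $\Pr\{\eta_{i}\rightarrow0\}\leq\Pr\{\eta_{0}<\varepsilon\}$ for every
$\varepsilon>0$, by Fatou's lemma. As $L$ is non-decreasing, $L\equiv\infty$.

Given the service times, $W_{k}(t)-W_{l}(t)$ has a continuous law for
$k\neq l$, so there are no ties. For $|s-t|\leq1$ we have
$W_{k}(s)\geq W_{k}(t-1)\rightarrow\infty$, so only finitely many of the
continuous functions $W_{k}$ compete for the minimum. This gives the last
claim.
\end{proof}

\medskip
We put
\[
X_{t}=S_{K(t)}>0.
\]
By (\ref{main}), the definition of $K(t)$ involves $\lambda$ only on
$(-\infty,t]$. So (a) will follow once we know that $q_{\lambda,t}$ is the law
of $X_{t}$.

\subsection{Counting the exits by their heads}

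The following lemma is the main step.

\begin{lemma}\label{count}
For every measurable $f\geq0$,
\begin{equation}
\E\sum_{i}f(y_{i},u_{i},\eta_{i})
=\int\E\left[\lambda(t-X_{t})\,f(t,\,t-X_{t},\,\eta_{-1})\right]dt. \label{key}
\end{equation}
\end{lemma}

\begin{proof}
Consider the customers who are $k$-th in their clusters. We sum over their
heads by (\ref{mecke}), giving the head the label $-k$, so that the customer in
question has the label $-1$. By (\ref{y}), in $\omega^{u,-k}$ the customer $-k$
is the head of the cluster of $-1$ on the event
\[
A_{k}(u)=\left\{z_{-l}+S_{l}<u+S_{k}\ \text{ for all }l\geq1,\ l\neq k\right\},
\]
and then $y_{-1}=u+S_{k}$. So the left side of (\ref{key}) equals
\[
\sum_{k\geq1}\E\int\one_{A_{k}(u)}\,\lambda(u)\,f(u+S_{k},u,\eta_{-1})\,du.
\]
In the inner integral substitute $u=t-S_{k}$. The arrivals of $\omega^{u,-k}$
then satisfy
\[
\Lambda(z_{-l})=\Lambda(u)+\tau_{k}-\tau_{l}=W_{k}(t)-\tau_{l},
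\]
so the inequality $z_{-l}<t-S_{l}$ is the same as $W_{k}(t)<W_{l}(t)$. Thus
\[
A_{k}(t-S_{k})=\left\{W_{k}(t)<W_{l}(t)\ \text{ for all }l\neq k\right\}.
\]
By Lemma \ref{min}, for each $t$ almost surely exactly one of these events
occurs, namely the one with $k=K(t)$. Summing over $k$ and using Tonelli's
theorem, we get (\ref{key}).
\end{proof}

\medskip
{\small The identity $\E V=1$ of \cite{RSV} is a special case. There
$V=1/(\lambda(u_{i})\eta_{i})$ if the customer $i$ is in service at time $0$,
and $V=0$ if nobody is. Take
$f(y,u,\eta)=\one_{\{0<y<\eta\}}/(\lambda(u)\eta)$. The right side of
(\ref{key}) becomes $\E\int_{0}^{\eta_{-1}}dt/\eta_{-1}=1$.}

\subsection{From counts to rates}\label{rates}

It remains to match (\ref{key}) with the definitions (\ref{b}) and (\ref{q}).
On the event $H=H(t,h)$, let $u^{\ast}$ be the value of $u_{i}$ for the first
exit $y_{i}$ in $[t,t+h]$. An exit $y_{i}\in[t,t+h]$ with $\eta_{i}>h$ is
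necessarily the first one, since $y_{i-1}\leq y_{i}-\eta_{i}<t$. Let
$\psi\geq0$ be measurable. We apply (\ref{key}) to
$f=\one_{[t,t+h]}(y)\,\psi(u)/\lambda(u)$, with and without the factor
$\one_{\{\eta>h\}}$, and obtain
\begin{equation}
\E\left[\psi_{h};\,\eta_{-1}>h\right]
\leq\frac{1}{h}\,\E\left[\frac{\psi(u^{\ast})}{\lambda(u^{\ast})};\,H\right]
\leq\E\,\psi_{h}, \label{two}
\end{equation}
where $\psi_{h}=\frac{1}{h}\int_{t}^{t+h}\psi(s-X_{s})\,ds$. Almost surely
$X_{s}=X_{t}$ for $s$ close to $t$. So if $\psi$ is right-continuous on
$(-\infty,t)$, then $\psi_{h}\rightarrow\psi(t-X_{t})$ almost surely. If $\psi$
is also bounded on $(-\infty,t+1]$, then by bounded convergence
\begin{equation}
\lim_{h\searrow0}\frac{1}{h}\,
\E\left[\frac{\psi(u^{\ast})}{\lambda(u^{\ast})};\,H\right]=\E\,\psi(t-X_{t}).
\label{lim}
\end{equation}

\textit{Proof of (a).} For $u\leq t$, the product $h\,e(u)\,c_{h}(u,t-u)$ is
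the probability, given an arrival at $u$, that this customer heads the cluster
containing the first exit in $[t,t+h]$. Let $g\geq0$ be bounded and continuous
on $[0,\infty)$, and put $\psi(u)=g(t-u)\one_{\{u\leq t\}}$. By (\ref{mecke}),
\[
\int_{0}^{\infty}g(x)\,e(t-x)\,c_{h}(t-x,x)\,dx
=\frac{1}{h}\,\E\left[\frac{\psi(u^{\ast})}{\lambda(u^{\ast})};\,H\right].
\]
By (\ref{lim}) this tends to $\E\,g(X_{t})$. So $q_{\lambda,t}$ is the law of
$X_{t}$, and $\beta(t)=\E\,\lambda(t-X_{t})$.

\textit{Proof of (b).} Take $f=\one_{B}(y)$ in (\ref{key}).

\textit{Proof of (c).} Take $\psi=\lambda$, so that the middle term of
(\ref{two}) is $\Pr(H)/h$. If $\lambda$ is bounded on $(-\infty,0]$, then
(\ref{lim}) applies and gives $b(t)=\beta(t)$. In general, the left side of
(\ref{two}) has lower limit at least $\beta(t)$, by Fatou's lemma, while the
right side equals $\frac{1}{h}\int_{t}^{t+h}\beta$. The last assertion follows
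from (b) and the Lebesgue differentiation theorem. \ \rule{0.5em}{0.5em}

\medskip
{\small Suppose that all the $S_{k}$ have densities. Then $X_{t}$ has a density
$p$. For any Borel $g$ with $0\leq g\leq1$ and $\psi$ as in the proof of (a),
both bounds in (\ref{two}) differ from $\E\,g(X_{t})$ by at most
\[
\Pr\{\eta_{-1}\leq h\}+\sup_{0\leq r\leq h}
\left(\Pr\{X_{t+r}\neq X_{t}\}+\|p(\cdot+r)-p\|_{L^{1}}\right),
\]
which tends to $0$. So (\ref{q}) converges in $L^{1}$, and its pointwise limit,
where it exists, equals $p(x)$ for almost all $x$.}

\section{The pointwise relation can fail for unbounded rates}\label{ex}

Here we show that the restriction in (c) cannot be dropped. Let
$\eta_{i}\equiv1$ and $\varepsilon_{n}=(n!)^{-2}$. Take
\[
\lambda=\frac{1}{4}+\sum_{n\geq1}\rho_{n},
\]
where $\rho_{n}\geq0$ is continuous, vanishes outside the open interval
$(-n,-n+\varepsilon_{n})$, and has integral $\frac{1}{4}$. The numbers of
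arrivals in the intervals $(-n,-n+1]$, $n\geq1$, are independent Poisson
variables of mean $\frac{1}{2}$. Hence $z_{-k}/k\rightarrow-2$ almost surely,
and the same holds after any nonlinear shift, which only adds a constant to all
the $\Lambda(z_{i})$. So every hypothesis of \cite[Theorem 1]{RSV} is
satisfied. The kernel $q_{\lambda,0}$ sits on the integers, where
$\lambda=\frac{1}{4}$. Therefore $[\lambda\ast q_{\lambda,0}](0)=\frac{1}{4}$.

Consider the event that for every $k\geq1$ fewer than $k$ customers arrive in
$(-n-k,-n]$. Its probability $p_{0}$ does not depend on $n$. It is positive, by
the strong law of large numbers and because any finite number of unit intervals
can be empty. On this event, by (\ref{y}), all the customers who came before
$-n$ have left by that moment. Independently of it, exactly $n$ customers
arrive in $(-n,-n+\varepsilon_{n})$ with probability at least
$e^{-1/2}4^{-n}/n!$. They are served without a break, and the last of them
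leaves in $(0,\varepsilon_{n})$. Thus
\[
\frac{1}{\varepsilon_{n}}\Pr\left(H(0,\varepsilon_{n})\right)
\geq p_{0}\,e^{-1/2}\,4^{-n}\,n!\rightarrow\infty,
\]
and the limit (\ref{b}) at $t=0$ cannot be $\frac{1}{4}$. The step of
\cite[Sect.~3.1]{RSV} which fails for this $\lambda$ is the exchange of the
limit $\Delta x\rightarrow0$ with the expectation.

The failure is caused only by clusters which began arbitrarily long ago. Let
$b_{M}(t)$ be defined by (\ref{b}) with $H$ replaced by
$H\cap\{u^{\ast}\geq t-M\}$. Then (\ref{lim}) with
$\psi=\lambda\one_{[t-M,\infty)}$ gives
$b_{M}(t)=\E[\lambda(t-X_{t});\,X_{t}\leq M]$. So for every $\lambda$ of
Theorem \ref{T}, bounded or not, and for every $t$,
\[
\lim_{M\rightarrow\infty}b_{M}(t)=\left[\lambda\ast q_{\lambda,t}\right](t).
\]

\end{document}
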